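\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\extact}{ext}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bk}{\Bbbk}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\Qbar}{\overline{Q}}

\title{Potentials and the cells of toric Nakajima quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abdelgadir, Mellit and Rodriguez Villegas decomposed a toric Nakajima quiver variety into affine cells that are indexed by spanning trees and compatible with deletion and contraction. We give a short proof of their theorem. The tree attached to a point is found by maximising one linear function, and each cell is a coordinate subspace of a standard chart. Deletion and contraction then amount to forgetting coordinates.
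\end{abstract}

\maketitle

\section{Introduction}

One specialisation of the Tutte polynomial counts connected subgraphs, counts indecomposable quiver representations and records the Betti numbers of a quiver variety. In all three settings the objects can be sorted by spanning trees. This article gives a simple way of doing so in the third.

Let $Q$ be a connected quiver with vertex set $Q_0$, totally ordered edge set $Q_1$ and first Betti number $b_1(Q)$. The specialisation in question of the \emph{Tutte polynomial} is
\begin{equation}\label{eq:tutte}
\bfT_Q(1,q):=\sum_{D}(q-1)^{\#D-\#Q_0+1}=\sum_T q^{\extact(T)}.
\end{equation}
Here $D$ runs over the connected spanning subgraphs, $T$ runs over the spanning trees, and $\extact(T)$ is Tutte's external activity \cite{Tutte}. It equals the \emph{Kac polynomial} of $Q$ for the dimension vector $(1,\dots,1)$.

Let $\cM$ be the Nakajima quiver variety with this dimension vector and generic parameters $(\lambda,\theta)$. Its compactly supported \emph{Poincar\'e polynomial} is
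\[
P_\cM(q)=q^{b_1(Q)}\,\bfT_Q(1,q).
\]
This formula goes back to Hausel and Sturmfels \cite{HS}, who compare $\cM$ with an ambient toric variety, and to Crawley-Boevey and Van den Bergh \cite{CBVdB}, who use point counts and purity. Abdelgadir, Mellit and Rodriguez Villegas \cite{AMRV} realised it term by term. They constructed a decomposition
\[
\cM=\bigsqcup_T\cM_T,\qquad \cM_T\simeq\bA^{b_1(Q)+\extact(T)},
\]
such that, for the biggest non-loop edge $e$,
\[
\cM_T\simeq(\cM/e)_{T/e}\ \text{ if } e\in T,\qquad
\cM_T\simeq(\cM\backslash e)_T\times\bA^1\ \text{ if } e\notin T.
\]
These are Theorems 4.16 and 4.18 and Corollary 4.19 of \cite{AMRV}. We prove them for the same cells, over any field and for all generic $(\lambda,\theta)$.

In \cite{AMRV} the tree of a point is the output of a recursion on the \emph{smallest} edge, which moves $\theta$ to a wall and splits the representation into stable factors. The isomorphisms come from a second recursion, on the \emph{biggest} edge, and the two recursions must be reconciled case by case. We know of no other proof of this decomposition. Vernet's related work over truncated power series rings \cite{Vernet} also proceeds by contraction and deletion.

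Our construction uses neither recursion. Give the edges the lengths $c_e=1,2,4,\dots$, starting from the biggest. For a point of $\cM$, maximise $\theta\cdot u$ over the functions $u\colon Q_0\to\bZ$ that rise along each nonzero arrow by at most its length. At a maximum, the arrows where equality holds form a spanning tree $T$. The points giving $T$ are those at which these arrows are nonzero and one specified arrow over each externally inactive edge is zero. Scaling the tree arrows to $1$ and solving the moment map equation for their opposites leaves $b_1(Q)+\extact(T)$ free coordinates. The same argument orders the cells so that their partial unions are open, which is what one needs to pass from cells to Betti numbers.

The tools are borrowed. Potentials, spanning tree solutions and tie-breaking by powers of two are standard for minimum cost flows \cite{AMO}, and Proposition~\ref{prop:main} is an instance of the duality used there; we prove it directly. Activities have been linked to linear programming by Gioan and Las Vergnas (see \cite{GLV}), and generic weights are used to orient fundamental cycles in \cite{BBY,Ding}. Charts indexed by trees are familiar from toric quiver varieties \cite{AH,HS}. The orientation of a tree by $\theta$ is taken from \cite{AMRV}, where the vanishing of one arrow over the biggest edge is also observed (Lemma 4.17). Remark~\ref{rem:BB} explains the relation with the toric decompositions of \cite{HS}. No result of these papers is assumed.

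Section~\ref{sc:back} fixes notation, and Section~\ref{sc:indecomp} recalls the classical count. The proof is in Section~\ref{sc:cells}, whose last subsection checks that our cells are those of \cite{AMRV}. Section~\ref{sc:example} treats an example.

\section{Background and notation}\label{sc:back}

\subsection{Quivers and trees}
The quiver $Q$ is finite and connected, and may have loops and multiple edges. Its double $\Qbar$ has two opposite \emph{arrows} $e,e^*$ \emph{over} each \emph{edge} $e\in Q_1$, and we put $e^{**}=e$. An arrow $a$ goes from $t(a)$ to $h(a)$. Cycles, paths and trees are those of the underlying graph. A spanning tree omits $b_1(Q)=\#Q_1-\#Q_0+1$ edges.

Fix a total order on $Q_1$. If $T$ is a spanning tree and $e\notin T$, let $C(T,e)$ be the unique cycle in $T\cup\{e\}$. The edge $e$ is \emph{active} if it is the smallest edge of $C(T,e)$, and \emph{inactive} otherwise. The number of active edges is $\extact(T)$.

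For a vector $\nu$ indexed by $Q_0$ and $S\subset Q_0$, write $\nu(S)=\sum_{i\in S}\nu_i$. Put $\partial a=\chi_{h(a)}-\chi_{t(a)}$, where $\chi$ denotes an indicator vector. An arrow $a$ \emph{leaves} $S$ if $t(a)\in S$ and $h(a)\notin S$. In that case $(\partial a)(S)=-1$, and otherwise $(\partial a)(S)\ge0$.

Let $B$ consist of one arrow over each edge of $T$. Removing the edge under $a\in B$ cuts $T$ in two; let $H_a$ be the vertex set of the part containing $h(a)$. Over any commutative ring, the vectors $\partial a$, $a\in B$, span the vectors with sum zero, and $(\partial b)(H_a)=\delta_{ab}$ for $a,b\in B$. So they form a basis, and
\begin{equation}\label{eq:basis}
\nu=\sum_{a\in B}\nu(H_a)\,\partial a\qquad\text{whenever }\nu(Q_0)=0.
\end{equation}

\subsection{Toric Nakajima quiver varieties}
Let $\bk$ be a field. Points of $\bk$-schemes will be geometric points. A representation of $\Qbar$ with dimension vector $(1,\dots,1)$ is a point $\bfp=(x_a)$ of $\bA^{\Qbar_1}$, and its \emph{support} is $K_\bfp=\{a: x_a\ne0\}$. The torus $G=\bG_m^{Q_0}/\bG_m$ acts by $x_a\mapsto g_{h(a)}x_ag_{t(a)}^{-1}$.

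Fix $\lambda\in\bk^{Q_0}$ and $\theta\in\bR^{Q_0}$, each with sum zero. We assume that the pair is \emph{generic}: no nonempty proper $S\subset Q_0$ has both $\lambda(S)=0$ and $\theta(S)=0$. Let $Z_\lambda\subset\bA^{\Qbar_1}$ be defined by the moment map equation
\begin{equation}\label{eq:moment}
\sum_{e\in Q_1}x_ex_{e^*}\,\partial e=\lambda.
\end{equation}

Given a set of arrows $K$, call $S\subset Q_0$ \emph{$K$-closed} if no arrow of $K$ leaves it. Call $K$ \emph{semistable} if $\theta(S)\ge0$ for all $K$-closed $S$. The $K_\bfp$-closed sets are the subrepresentations of $\bfp$, so King's semistable locus \cite{King} is
\[
Z_\lambda^\theta=\{\bfp\in Z_\lambda: K_\bfp\text{ is semistable}\}.
\]

If $\bfp\in Z_\lambda$ and $S$ is $K_\bfp$-closed, then $x_ex_{e^*}=0$ for every edge with exactly one end in $S$, and summing \eqref{eq:moment} over $S$ gives $\lambda(S)=0$. If $S$ is nonempty and proper, it follows that $\theta(S)\neq0$. Hence semistable points are stable, and $Z^\theta_\lambda$ is unchanged by any change of $\theta$ that preserves the signs of the nonzero $\theta(S)$. After perturbing and rescaling, \emph{we may and do assume that $\theta$ is integral and is itself generic}, meaning that $\theta(S)\ne0$ for all nonempty proper $S$.

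The quiver variety $\cM$ is the GIT quotient of $Z_\lambda$ with respect to $\theta$. Since semistable points are stable, it is the geometric quotient $Z_\lambda^\theta/G$ \cite{King}. This is all the invariant theory we use.

\section{Counting toric representations}\label{sc:indecomp}

We recall the classical model for our argument, which is due to Crapo \cite{Crapo}.

\begin{lem}\label{lm:crapo}
Every connected spanning subgraph $D$ contains exactly one spanning tree $T$ for which all edges of $D\setminus T$ are active.
\end{lem}

\begin{proof}
Start with any spanning tree $T\subset D$. While some $e\in D\setminus T$ is inactive, put it in place of the smallest edge of $C(T,e)$. Each step replaces an edge by a bigger one, so the process stops.

Suppose that $T\ne T'$ both qualify. Let $e$ be the smallest edge lying in just one of them, say in $T$. Some $e'\in T'\setminus T$ joins the two parts of $T\setminus\{e\}$. Then $e\in C(T,e')$ and $e<e'$, so $e'$ is inactive for $T$, a contradiction.
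\end{proof}

Grouping the subgraphs $D$ by their trees proves the second equality in \eqref{eq:tutte}. Likewise, a representation in $\bF_q^{Q_1}$ is indecomposable exactly when its nonzero edges form a connected spanning subgraph. Those with tree $T$ have a unique normal form, with $1$ on $T$, with $0$ on the inactive edges, and with arbitrary scalars on the active ones. So the Kac polynomial is $\sum_Tq^{\extact(T)}=\bfT_Q(1,q)$.

\section{The cell decomposition}\label{sc:cells}

\subsection{Stability and potentials}
For a spanning tree $T$, let $T^\theta$ consist of the arrows $a$ over edges of $T$ for which $\theta_{a,T}:=\theta(H_a)$ is positive. As $\theta$ is generic, there is exactly one over each edge of $T$. By \eqref{eq:basis},
\begin{equation}\label{eq:theta}
\theta=\sum_{a\in T^\theta}\theta_{a,T}\,\partial a,\qquad \theta_{a,T}>0.
\end{equation}

Give an edge $e$, and both arrows over it, the \emph{length} $c_e=c_{e^*}=2^{\#\{f\in Q_1:\,f>e\}}$. Each length exceeds the sum of the lengths of all bigger edges. Therefore:
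\begin{equation}\label{eq:sign}
\parbox{0.8\textwidth}{a sum $\sum\pm c_e$ over a nonempty set of edges is nonzero, and its sign is the sign attached to the smallest edge.}
\end{equation}

\begin{defn}
A \emph{potential} is a vector $u\in\bZ^{Q_0}$; note that $u\cdot\partial a=u_{h(a)}-u_{t(a)}$. Let $u_T$ be the potential, unique up to a constant, with $u_T\cdot\partial a=c_a$ for all $a\in T^\theta$. The \emph{cost} of $T$ and its set of \emph{forbidden} arrows are
\[
w(T)=\theta\cdot u_T=\sum_{a\in T^\theta}\theta_{a,T}\,c_a,
\qquad
F_T=\{a\in\Qbar_1: u_T\cdot\partial a>c_a\}.
\]
We say that $T$ \emph{labels} a set of arrows $K$ if $T^\theta\subset K$ and $K\cap F_T=\emptyset$.
\end{defn}

\begin{lem}\label{lm:forbidden}
Let $a$ be an arrow over $e\notin T$, and let $s$ be the smallest edge of $C(T,e)$. Then $u_T\cdot\partial a\ne c_a$. Moreover, $a\in F_T$ if and only if $s\ne e$ and the path in $T$ from $t(a)$ to $h(a)$ crosses $s$ in the direction of $T^\theta$. Consequently $F_T$ consists of exactly one arrow over each inactive edge.
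\end{lem}

\begin{proof}
Summing along the path writes $u_T\cdot\partial a-c_a$ as $\sum_{f\in C(T,e)}\pm c_f$. The plus signs belong to the edges of $T$ that are crossed in the direction of $T^\theta$. The first two claims now follow from \eqref{eq:sign}. For the last, replacing $a$ by $a^*$ reverses the path, and an arrow $b$ over an edge of $T$ is not forbidden because $u_T\cdot\partial b=\pm c_b$.
\end{proof}

\begin{prop}\label{prop:main}
Let $K$ be a set of arrows.
\begin{enumerate}
\item[(a)] If $T^\theta\subset K$ for some spanning tree $T$, then $K$ is semistable.
\item[(b)] If $K$ is semistable, then some spanning tree labels $K$.
\item[(c)] If $T$ labels $K$, then $w(T)<w(T')$ for every other spanning tree $T'$ with $T'^{\,\theta}\subset K$. In particular, the label is unique.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Sum \eqref{eq:theta} over a $K$-closed set. Every term on the right is nonnegative.

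(b) Call a potential $u$ \emph{admissible} if $u\cdot\partial a\le c_a$ for all $a\in K$; the zero potential is one. We first bound $\theta\cdot u$ for admissible $u$. Put $S_n=\{i:u_i\le n\}$. Since $\theta(Q_0)=0$, summation by parts gives
\[
\theta\cdot u=-\sum_{n\in\bZ}\theta(S_n).
\]
If $\theta(S_n)<0$, then some $a\in K$ leaves $S_n$, that is, $u_{t(a)}\le n<u_{h(a)}$. For a given $a$ this holds for at most $c_a$ values of $n$. So $\theta\cdot u\le\bigl(\sum_{a\in K}c_a\bigr)\bigl(\sum_i|\theta_i|\bigr)$.

Choose an admissible $u$ maximising the integer $\theta\cdot u$, and let
\[
B=\{a\in K: u\cdot\partial a=c_a\}.
\]
Subtracting $\chi_S$ from $u$ raises $u\cdot\partial a$ only when $a$ leaves $S$, and then by $1$. So if $S$ is $B$-closed, then $u-\chi_S$ is admissible, and maximality gives $\theta(S)\ge0$. Thus $B$ is semistable.

The edges under $B$ connect $Q_0$: a component $S$ and its complement are both $B$-closed, so $\theta(S)=0$ and $S=Q_0$. They contain no cycle, since summing the increments of $u$ around a cycle would contradict \eqref{eq:sign}. So they form a spanning tree $T$. As lengths are positive, $B$ has only one arrow over each edge of $T$. For $a\in B$ the set $H_a$ is then $B$-closed, whence $\theta(H_a)>0$. Therefore $B=T^\theta$, and $u=u_T$ up to a constant. Admissibility of $u$ says that $K\cap F_T=\emptyset$.

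(c) Apply \eqref{eq:theta} to $T'$. Since no arrow of $T'^{\,\theta}$ lies in $F_T$,
\[
w(T)=\theta\cdot u_T=\sum_{a\in T'^{\,\theta}}\theta_{a,T'}\,(u_T\cdot\partial a)\le\sum_{a\in T'^{\,\theta}}\theta_{a,T'}\,c_a=w(T').
\]
The inequality is strict by Lemma~\ref{lm:forbidden}, because $T'$ has an edge outside $T$.
\end{proof}

\subsection{Charts and cells}
The condition $T^\theta\subset K_\bfp$ defines a $G$-invariant open subset $W_T\subset Z_\lambda$. It lies in $Z^\theta_\lambda$ by Proposition~\ref{prop:main}(a), so $\cU_T=W_T/G$ is open in $\cM$. Let $Y_T\subset W_T$ be defined by $x_a=1$ for all $a\in T^\theta$.

\begin{lem}\label{lm:chart}
We have $\cU_T\simeq Y_T\simeq\bA^{2b_1(Q)}$, with coordinates $x_e,x_{e^*}$ for $e\notin T$.
\end{lem}

\begin{proof}
As $T$ is a tree, a point of $W_T$ is moved into $Y_T$ by a unique element of $G$, which is given by Laurent monomials in the $x_a$, $a\in T^\theta$. So $W_T\simeq G\times Y_T$ and $\cU_T\simeq Y_T$. With $x_a=1$ for $a\in T^\theta$, equation \eqref{eq:moment} becomes
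\[
\sum_{a\in T^\theta}\pm x_{a^*}\,\partial a=\lambda-\sum_{e\notin T}x_ex_{e^*}\,\partial e.
\]
The right side has sum zero. By \eqref{eq:basis}, the equation expresses each $x_{a^*}$ on the left as a polynomial in the variables on the right, and imposes nothing else.
\end{proof}

Define the \emph{cell} $\cM_T\subset\cU_T$ to be the coordinate subspace $\{x_a=0\text{ for }a\in F_T\}$. Its points are the classes of those $\bfp\in Z_\lambda$ whose support is labelled by $T$.

\begin{thm}\label{thm:cells}
The variety $\cM$ is the disjoint union of the locally closed subvarieties
\[
\cM_T\simeq\bA^{b_1(Q)+\extact(T)}.
\]
If the spanning trees are listed as $T_1,T_2,\dots$ in order of nondecreasing cost, then $\cM_{T_1}\cup\dots\cup\cM_{T_j}$ is open for every $j$.
\end{thm}

\begin{proof}
The cells partition $\cM$ by Proposition~\ref{prop:main}(b) and (c). By Lemma~\ref{lm:forbidden}, $\cM_T$ is cut out of $\bA^{2b_1(Q)}$ by $b_1(Q)-\extact(T)$ of the coordinates. By Proposition~\ref{prop:main}(c), a point of $\cU_{T_i}$ lies in $\cM_{T_i}$ or in a cell of smaller cost. So the union of the first $j$ cells is $\cU_{T_1}\cup\dots\cup\,\cU_{T_j}$.
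\end{proof}

Let $H_c^*$ denote compactly supported $\ell$-adic cohomology over $\overline{\bk}$, with $\ell$ invertible in $\bk$; over $\mathbb{C}$ one may use singular cohomology with compact supports instead. Put $P_\cM(q)=\sum_i\dim H_c^{2i}(\cM)\,q^i$.

\begin{cor}\label{cor:poincare}
The groups $H_c^i(\cM)$ vanish for odd $i$, and $P_\cM(q)=q^{b_1(Q)}\,\bfT_Q(1,q)$. The class of $\cM$ in the Grothendieck ring of varieties is $P_\cM([\bA^1])$.
\end{cor}

\begin{proof}
Add the cells one at a time, in the order of Theorem~\ref{thm:cells}. The space $H_c^*(\bA^d)$ is one-dimensional and lies in degree $2d$. By induction there is no odd cohomology, so the long exact sequence of an open set and its complement breaks into short ones. Each cell therefore contributes $q^{b_1(Q)+\extact(T)}$, and \eqref{eq:tutte} gives the formula. The last claim follows from the partition.
\end{proof}

\begin{rem}\label{rem:BB}
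Omitting \eqref{eq:moment} from the definition of $\cM$ gives the Lawrence toric variety $X\supset\cM$ of \cite{HS}. Let $z\in\bG_m$ act on $X$ by $x_a\mapsto z^{c_a}x_a$. In the chart of $X$ given by $T$, the coordinate $x_a$ has weight $c_a-u_T\cdot\partial a$. So $\cM_T$ is the intersection of $\cM$ with a Bia{\l}ynicki-Birula cell of $X$, of the kind studied in \cite[\S2]{HS}. This action does not in general preserve $\cM$.
\end{rem}

\subsection{Contraction and deletion}
For a non-loop edge $e$, let $\cM/e$ be the variety of the contracted quiver $Q/e$. Its parameters $\lambda/e$ and $\theta/e$ are obtained by adding the entries at the two ends of $e$, so $\theta/e$ is generic. When the quiver $Q\backslash e$ is connected, let $\cM\backslash e$ be its variety, with parameters $(\lambda,\theta)$. Both quivers inherit the order on edges. We represent points of $\cM_T$ by points $\bfp\in Y_T$. Forgetting $x_e$ and $x_{e^*}$ gives a representation $\bfp/e$ of the double of $Q/e$ if $e\in T$, and a representation $\bfp\backslash e$ of the double of $Q\backslash e$ if $e\notin T$.

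\begin{thm}\label{thm:delcon}
Let $e$ be the biggest non-loop edge and $T$ a spanning tree.
\begin{enumerate}
\item[(a)] If $e\in T$, then $\bfp\mapsto\bfp/e$ is an isomorphism $\cM_T\simeq(\cM/e)_{T/e}$.
\item[(b)] If $e\notin T$, then exactly one arrow $a$ over $e$ is forbidden, and $\bfp\mapsto(\bfp\backslash e,\,x_{a^*})$ is an isomorphism $\cM_T\simeq(\cM\backslash e)_T\times\bA^1$.
\end{enumerate}
\end{thm}

\begin{proof}
A cycle through $e$ contains another non-loop edge, so $e$ is not the smallest edge of any cycle.

(a) Contracting $e$ changes neither the numbers $\theta(H_b)$ for the other edges of $T$ nor the smallest edge of any $C(T,f)$. So the remaining tree arrows are the same, and $F_{T/e}=F_T$ by Lemma~\ref{lm:forbidden}. Adding the components of \eqref{eq:moment} at the two ends of $e$ shows that $\bfp/e\in Y_{T/e}$. In the coordinates of Lemma~\ref{lm:chart}, the two cells are the same subspace and the map is the identity.

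(b) The edge $e$ is inactive, which gives $a$. Deleting $e$ changes neither $T^\theta$ nor the other cycles $C(T,f)$, so by Lemma~\ref{lm:forbidden} the forbidden set becomes $F_T\setminus\{a\}$. As $x_a=0$, the point $\bfp\backslash e$ still satisfies \eqref{eq:moment}. The coordinates on $\cM_T$ are thus those on $(\cM\backslash e)_T$ together with $x_{a^*}$.
\end{proof}

\subsection{Comparison with the recursive labelling}
The results above are complete as they stand. We now check that their cells are the ones defined in \cite[Notation 4.14]{AMRV}.

That definition depends only on the support $K$ of a semistable point, and runs as follows. If $Q$ has one vertex, return the tree with no edges. Otherwise let $s$ be the smallest non-loop edge and put $K'=K\setminus\{s,s^*\}$.
\begin{enumerate}
\item If $K'$ is semistable, continue with $Q\backslash s$ and $K'$.
\item If not, take the $K'$-closed set $S$ minimising $\theta(S)$ and the arrow $a$ over $s$ that leaves $S$. Put $\theta'=\theta+\theta(S)\,\partial a$.\footnote{The opposite sign is printed in \cite[Notation 4.10]{AMRV}. The sign here gives $\theta'(S)=0$, as is required there, and agrees with the example there.} Continue on the full subquivers on $S$ and on $Q_0\setminus S$, with the restrictions of $\theta'$ and $K$, and join the two resulting trees by $s$.
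\end{enumerate}

\begin{prop}\label{prop:same}
If $T$ labels $K$, then this procedure is well defined and returns $T$.
\end{prop}

\begin{proof}
We use induction on the number of edges. If $s\notin T$, then $T$ labels $K'$ in $Q\backslash s$ by Lemma~\ref{lm:forbidden}. By Proposition~\ref{prop:main}(a) we are in case (1), and induction applies.

If $s\in T$, let $a\in T^\theta$ lie over $s$ and put $S=Q_0\setminus H_a$. By Lemma~\ref{lm:forbidden}, every arrow other than $a$ that leaves $S$ is forbidden. So $S$ is $K'$-closed with $\theta(S)=-\theta_{a,T}<0$, and we are in case (2). Summing \eqref{eq:theta} over any $K'$-closed set $S'$ gives $\theta(S')\ge-\theta_{a,T}$. Equality requires that $a$ leave $S'$ and that no other edge of $T$ join $S'$ to its complement, which forces $S'=S$. So the procedure selects $S$ and $a$, and
\[
\theta'=\sum_{b\in T^\theta\setminus\{a\}}\theta_{b,T}\,\partial b.
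\]
The restriction of $\theta'$ to either side of the cut has sum zero. It is generic: if that side is split into two nonempty sets, one of them avoids the ends of $s$, and there $\theta'=\theta$. By the displayed formula, the two parts of $T\setminus\{s\}$ keep their orientations. By Lemma~\ref{lm:forbidden} they label the restrictions of $K$, and induction applies.
\end{proof}

This proof does not use the integrality of $\theta$, and $T^\theta$ and $F_T$ depend on $\theta$ only through the signs of the $\theta(S)$. So the two decompositions agree for every generic real $\theta$.

\section{An example: the triangle}\label{sc:example}

We revisit the $\widetilde A_2$ example of \cite[\S5]{AMRV}. The vertices are $0,1,2$ and the edges are $s=\{0,2\}$, $m=\{0,1\}$ and $l=\{1,2\}$, ordered by $s<m<l$. Their lengths are $4$, $2$ and $1$. Take $\lambda=0$ and $\theta=(-2,1,1)$. The three trees give the following data.
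\[
\begin{array}{c|c|c|c|c|c}
T & T^\theta & u_T & w(T) & F_T & \cM_T\\ \hline
\{m,l\} & 0\to1,\ 1\to2 & (0,2,3) & 5 & \emptyset & \bA^2\\
\{s,m\} & 0\to2,\ 0\to1 & (0,2,4) & 6 & \{1\to2\} & \bA^1\\
\{s,l\} & 0\to2,\ 2\to1 & (0,5,4) & 9 & \{0\to1\} & \bA^1
\end{array}
\]
Hence $P_\cM(q)=q^2+2q$.

A point with support $\{0\to1,\ 0\to2,\ 2\to1\}$ lies in the charts of both $\{s,m\}$ and $\{s,l\}$. It is noted in \cite{AMRV} that such a point receives the tree $\{s,m\}$, although $\{s,l\}$ is lexicographically bigger. Proposition~\ref{prop:main}(c) accounts for this: the first tree costs $6$ and the second costs $9$.

\end{document}
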